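\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,mathpazo}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\red}{\operatorname{red}}

\title{Deterministic Identity Testing for Depth-3 Circuits\\
with Few Distinct Factors per Gate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
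\maketitle

\begin{abstract}
We give a deterministic whitebox identity test for depth-$3$ circuits over the
rationals that runs in time $2^{O(r)}\cdot\poly(\text{size})$, where $r$ is the
largest number of \emph{distinct} affine forms feeding into a product gate. The
top fan-in, the number of variables and the multiplicities of the forms are
unrestricted. These are the diagonal circuits of Saxena \cite{Sax08}, and
earlier tests for them have $r$ in the exponent of the degree. For logarithmic
$r$, the running time drops from quasipolynomial to polynomial. The test extends
to exponents written in binary, and to factors of bounded degree when each gate
depends on few linear forms.

The algorithm repeatedly halves the number of variables. Each step is certified
by differential operators that annihilate the input and are small enough to be
found by linear algebra.
\end{abstract}

\section{Introduction}

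Polynomial identity testing (PIT) asks whether a given algebraic circuit
computes the zero polynomial. Depth-$3$ circuits, which are sums of products of
affine forms, are the simplest class for which derandomizing PIT is open. They
are also a central one: by the depth reduction of Gupta, Kamath, Kayal \&
Saptharishi \cite{GKKS16}, polynomial size hitting sets for them would give
quasipolynomial size hitting sets for general circuits of polynomial degree.
Limaye, Srinivasan \& Tavenas \cite{LST21} gave a subexponential time test for
the whole class. Polynomial time tests are known for some subclasses, and two
lines of work stand out.

The first bounds the top fan-in $s$. Kayal \& Saxena \cite{KS07} and Saxena \&
Seshadhri \cite{SS12} test $n$-variate circuits of degree $D$ in time
$\poly(n)\cdot D^{O(s)}$, in the whitebox and blackbox settings respectively.

The second leaves $s$ unrestricted and bounds the number of distinct factors in
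a gate. It began with the \emph{diagonal circuits} of Saxena \cite{Sax08},
\begin{equation}\label{eq:diag}
  F=\sum_{j=1}^{s}c_j\,\ell_{j1}^{\,e_{j1}}\cdots\ell_{jr}^{\,e_{jr}},
  \qquad \ell_{jq}\text{ affine}.
\end{equation}
Saxena reduced these to the test of Raz \& Shpilka \cite{RS05}, and obtained a
running time polynomial in $n$, $s$ and
\[
  W=\max_j\;(1+e_{j1})\cdots(1+e_{jr}).
\]
Kayal \cite{Kay10} gave another whitebox test, and Saha, Saptharishi \& Saxena
\cite{SSS13} allowed an additional monomial in each gate. Work on blackbox tests
(e.g.\ \cite{FS13,FSS14,FGS18}) recently led to hitting sets of size polynomial
in the dimension of the space of partial derivatives \cite{BLMSSS26}, which is at
most $sW$ for \eqref{eq:diag}.

All these bounds depend on $W$, which can be as large as $(1+D/r)^r$. The
partial derivative space of even a single gate can be that large. So with
unrestricted exponents the tests take polynomial time only for constant $r$. For
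$r=\Theta(\log n)$ and $D=\poly(n)$ they take time $n^{O(\log n)}$. To our
knowledge, it has been open whether $r$ can be removed from the exponent of $D$,
that is, whether PIT for diagonal circuits is fixed-parameter tractable in $r$.
We show that it is, with a singly exponential dependence on $r$.

\subsection{Our results}

Throughout, $t$ denotes the bit length of the input.

\begin{theorem}[Depth-$3$ circuits]\label{thm:main}
There is a deterministic algorithm that, given a circuit \eqref{eq:diag} over
$\Q$ in which the exponents of each gate sum to at most $D$, decides whether
$F=0$ in time $2^{O(r)}\cdot\poly(t,D)$.
\end{theorem}

Thus PIT is in deterministic polynomial time for all depth-$3$ circuits with
logarithmically many distinct factors per gate. Under a normalization, the
dependence on $D$ can be removed too.

\begin{theorem}[Exponents in binary]\label{thm:binary}
Suppose the forms in \eqref{eq:diag} are non-constant, and any two of them are
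either equal or non-proportional. Then whether $F=0$ can be decided
deterministically in time $2^{O(r)}\cdot\poly(t)$, even when the exponents are
written in binary.
\end{theorem}

The normalization excludes a purely arithmetic problem: deciding whether a sum
of products of huge powers of rational numbers is zero.

The method also applies to factors of higher degree. For sums of $s$ powers of
polynomials of degree $\delta$, Forbes \cite{For15} gave hitting sets of size
$(nD)^{O(\delta\log s)}$. Kaplan, Shpilka \& Tal \cite{KST26} obtain polynomial
size when the common exponent is at least about $s^2$. Kumar \& Saraf
\cite{KS17} gave quasipolynomial size hitting sets when the factors in each gate
have low degree and low algebraic rank.

\begin{theorem}[Depth-$4$ circuits]\label{thm:depth4}
Let $F=\sum_{j=1}^{s}c_j\,Q_{j1}^{e_{j1}}\cdots Q_{jr}^{e_{jr}}$, where the
$Q_{jq}\in\Q[x_1,\dots,x_n]$ have degree at most $\delta$, and $D$ bounds the
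exponents and the degrees of the gates. Whether $F=0$ can be decided
deterministically
\begin{enumerate}
\item[(a)] in time $(2\delta)^{O(n+r)}\cdot\poly(t,D)$;
\item[(b)] in time $(2\delta)^{O(r+\rho+\log s)}\cdot\poly(t,D)$, if for each
$j$ there are $\rho$ linear forms such that $Q_{j1},\dots,Q_{jr}$ are
polynomials in these forms.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is the case $\delta=1$, $\rho=r$ of part (b). It has a
consequence for factoring. Constant degree factors of constant depth circuits
can be found in deterministic subexponential time \cite{KRS23}. For linear
factors of diagonal circuits we get the following bound.

\begin{corollary}[Linear factors]\label{cor:factors}
Given a non-zero $F$ as in Theorem~\ref{thm:main}, its factors of degree one
over $\Q$ and their multiplicities can be computed deterministically in time
$2^{O(r)}\cdot\poly(t,D)$.
\end{corollary}

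All our tests are whitebox. Also, Theorem~\ref{thm:depth4} does not give a
polynomial time test for sums of powers of arbitrary constant degree polynomials
in many variables.

\subsection*{Field dependence of our results}

The test behind Theorem~\ref{thm:depth4} uses only field operations. It works
over any sufficiently large field whose characteristic is zero or exceeds $D$.
Over $\Q$, we control bit lengths by running it modulo several primes.

\subsection{Proof overview}

Suppose first that $F$ is univariate, and that we know a linear differential
equation of order $b$ satisfied by $F$. Pick a point where its leading
coefficient is non-zero. Then $F=0$ if and only if the first $b$ Taylor
coefficients of $F$ vanish there. This is the holonomic approach to proving
identities \cite{Zei90}. Applying it to one variable at a time is too expensive,
since the equations have high degree in the other variables.

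\paragraph{Many variables at once.}
Suppose there are $k$ variables. We look for equations that involve derivatives
in $k/2$ of them. There are so many such derivatives that an equation exists
with order and degree less than $b\approx K^{4/k}$ in each variable, where $K$
is a parameter whose polynomial powers we can afford. It has only $K^{O(1)}$
coefficients. So we can compute it, and also find a point where its leading
coefficient is non-zero. We do this for every set of $k/2$ variables. At the
chosen point, the lowest Taylor monomial of $F$ then has exponent less than $b$
in more than half of the variables. We guess these variables, differentiate in
them up to order $b$, and fix them.

\paragraph{Keeping the recursion small.}
One step turns a polynomial into $K^{O(1)}$ polynomials, so $\log k$ steps would
cost $K^{O(\log k)}$. However, all polynomials arising from one sequence of
guesses lie in an explicit space of dimension $K^{O(1)}$, and we only need to
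keep a spanning subset. The guesses are the only branching that remains, and
there are at most $2^{k}\cdot2^{k/2}\cdots\le4^k$ sequences of them.

\paragraph{Handling the denominators.}
A derivative of a gate $T=\prod_qQ_q^{e_q}$ is $T$ times a polynomial in $\x$
and the $1/Q_q$. When $k$ is much smaller than $r$, such polynomials have too
many monomials. But these $k+r$ functions have transcendence degree only $k$. We
use low degree relations among them to rewrite every monomial in terms of
monomials with at most $5k/4$ large exponents.

\paragraph{Getting to few variables.}
If each gate depends on $\rho$ linear forms, then $F$ satisfies many equations
with constant coefficients. From them we compute a short list of sets of
$O(\rho+\log s)$ variables, one of which is the support of the lowest monomial
of $F$.

\paragraph{Sources of the techniques.}
Finding annihilating operators by counting dimensions is classical; see Lipshitz
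\cite{Lip88}. In algebraic complexity the same count appears as the shifted
partial derivatives of Kayal \cite{Kay12} and the shifted differential equations
of \cite{KKPS15}. Annihilating operators are also used for sums of powers in
\cite{KST26} and in the companion work described there. Constraining an extremal
monomial through derivatives is the approach of \cite{FS13,For15,FGS18}. Our
rewriting table and our enumeration of standard monomials follow
\cite{FGLM93} and \cite{MB82}. Splitting a sum at large gaps between exponents
is standard for lacunary polynomials; see \cite{CGKPS13}. A related phenomenon
is known for contingency tables: for generic linear forms, the coefficients of a
product of their powers obey recurrences whose size does not depend on the
exponents \cite{GM18}. Our main contribution is the halving recursion.

\subsection*{Organization of the paper}

Section~\ref{sec:prelims} collects notation and elementary facts.
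Section~\ref{sec:few} gives the test for few variables. Section~\ref{sec:many}
reduces the number of variables and proves the three theorems.
Section~\ref{sec:open} lists open problems, and Appendix~\ref{sec:appendix}
contains the routine proofs, including that of Corollary~\ref{cor:factors}.

\section{Notation and preliminaries}\label{sec:prelims}

\subsubsection*{Notation}
\begin{enumerate}\itemsep0pt
\item We write $[k]=\{1,\dots,k\}$ and $[0,b)=\{0,\dots,b-1\}$. Logarithms are
to base $2$.
\item For an exponent vector $\beta$, we write $\x^\beta$ for the monomial and
$\partial^\beta$ for the partial derivative. For $I\subseteq[k]$, the set
$[0,b)^I$ consists of the vectors in $[0,b)^k$ that vanish outside $I$.
\item Monomials and exponent vectors are compared in the graded lexicographic
order $\preceq$. The largest monomial of a non-zero polynomial is its
\emph{leading} monomial, and the smallest is its \emph{trailing} monomial.
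\item The \emph{trailing exponent of $G$ at $\va$} is the exponent vector of the
trailing monomial of $G(\va+\x)$.
\item $\F$ is a field of characteristic zero or greater than $D$.
\end{enumerate}

\subsection{The model}

\begin{definition}\label{def:model}
Let $s,r,\delta\ge1$. An \emph{$(s,r,\delta)$-circuit} is an expression
\[
  F=\sum_{j=1}^sc_jT_j,\qquad T_j=\prod_{q=1}^rQ_{jq}^{e_{jq}},
\]
where the $Q_{jq}$ are non-zero polynomials of degree at most $\delta$, given as
sums of monomials. The number $D$ bounds all $e_{jq}$ and all $\deg T_j$. The
circuit has \emph{local rank} at most $\rho$ if, for every $j$, the space
\[
  N_j=\Big\{\vv\in\F^n:\ \sum_iv_i\,\partial_iQ_{jq}=0\text{ for all }q\Big\}
\]
has codimension at most $\rho$.
\end{definition}

Gates with fewer than $r$ factors are padded with the constant $1$. Gates that
become zero under a substitution are deleted. The hypothesis of
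Theorem~\ref{thm:depth4}(b) implies local rank at most $\rho$, because $N_j$
contains the common kernel of the $\rho$ forms.

\subsection{Annihilators and trailing exponents}

Let $L=\sum_\beta A_\beta(\x)\,\partial^\beta$ be a differential operator whose
polynomial coefficients are not all zero. Its \emph{leading exponent} is the
largest $\beta^*$ with $A_{\beta^*}\ne0$, and $A_{\beta^*}$ is its \emph{leading
coefficient}.

\begin{lemma}\label{lem:trailing}
Let $G\in\F[\x]$ be non-zero of degree at most $D$, with trailing exponent
$\alpha$ at $\va$. Suppose $LG=0$, where $L$ has leading exponent $\beta^*$ and
its leading coefficient is non-zero at $\va$. Then $\alpha_i<\beta^*_i$ for some
$i$.
\end{lemma}

\begin{lemma}[Finding a common non-root]\label{lem:point}
Given $M$ non-zero polynomials of individual degree at most $d$ as sums of
monomials, and $Md+1$ distinct field elements, one can find a point where none
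of the polynomials vanishes using polynomially many field operations.
\end{lemma}

\noindent Both lemmas are proved in Appendix~\ref{sec:appendix}.

\subsection{Vanishing sums of univariate polynomials}

Only Theorem~\ref{thm:binary} needs the following weak form of the generalized
$abc$ theorem.

\begin{theorem}[Brownawell--Masser \cite{BM86}, Voloch \cite{Vol85}]
\label{thm:abc}
Let $f_1,\dots,f_m\in\mathbb{C}[z]$ be non-zero polynomials with no root common
to all of them. Suppose $f_1+\dots+f_m=0$ and no non-empty proper subsum
vanishes. If $f_1\cdots f_m$ has at most $N$ distinct roots, then
$\deg f_j\le m^2N$ for all $j$.
\end{theorem}

\section{Testing circuits with few variables}\label{sec:few}

Fix an $(s,r,\delta)$-circuit in $n\ge1$ variables over $\F$. Put
\[
  h=(6\delta)^4,\qquad K=s\cdot(6\delta)^{7(n+r)},
\]
and assume that $K^{15}$ distinct elements of $\F$ are available. For
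$1\le k\le n$, put
\[
  \kappa_k=\lfloor5k/4\rfloor,\qquad b_k=\lfloor K^{4/k}\rfloor+1,\qquad
  \Lambda_k=4\delta n\,b_k .
\]
The number $b_k$ does not decrease as $k$ decreases, and
\begin{equation}\label{eq:b}
  K^4<b_k^{\,k}\le2^kK^4\le K^5.
\end{equation}

The algorithm fixes variables to constants in such a way that no $Q_{jq}$
becomes the zero polynomial. When $k$ variables remain, we call them
$\x=(x_1,\dots,x_k)$, and we keep the names $Q_{jq}$ and $T_j$ for the
restricted polynomials. Let $\y=(y_1,\dots,y_r)$ be new variables, and let
$\ev_j:\F[\x,\y]\to\F(\x)$ be the substitution $y_q\mapsto1/Q_{jq}$.

\begin{definition}[Representations]
A \emph{representation} of $G\in\F[\x]$ is a tuple $(P_1,\dots,P_s)$ of
polynomials in $\F[\x,\y]$ such that $G=\sum_jT_j\cdot\ev_j(P_j)$. Its
\emph{degree} is $\max_j\deg P_j$. A monomial in $\x,\y$ is \emph{reduced} if at
most $\kappa_k$ of its exponents are $h$ or more. A representation is
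\emph{reduced} if all its monomials are.
\end{definition}

Reduced representations need not be unique. We only use that a linear dependence
among representations implies the same dependence among the polynomials they
represent.

Representations can be differentiated. If $(P_j)_j$ represents $G$, then by the
chain rule $\partial_iG$ is represented by the tuple with $j$-th entry
\begin{equation}\label{eq:derivative}
  \frac{\partial P_j}{\partial x_i}
  +\sum_{q=1}^r\partial_iQ_{jq}\cdot
  \Big(e_{jq}\,y_qP_j-y_q^2\,\frac{\partial P_j}{\partial y_q}\Big).
\end{equation}
This raises the degree by at most $\delta$. The exponents $e_{jq}$ enter only as
scalars.

We need two facts about reduced monomials. They are proved in
Section~\ref{sec:structural}.

\begin{lemma}[Counting]\label{lem:count}
The reduced representations of degree at most $\Lambda_k$ lie in a vector space
of dimension less than $b_k^{3k/2}$, which is at most $K^8$.
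\end{lemma}

\begin{lemma}[Rewriting]\label{lem:rewrite}
Given $j$ and a monomial $w$ in $\x,\y$ of degree at most $\Lambda_k$, one can
compute with $K^{O(1)}$ field operations a linear combination $R$ of reduced
monomials, each $\preceq w$, such that $\ev_j(R)=\ev_j(w)$. In particular
$\deg R\le\deg w$.
\end{lemma}

In Algorithm~\ref{alg:few}, every polynomial is stored as a reduced
representation. We apply Lemma~\ref{lem:rewrite} to all monomials after each use
of \eqref{eq:derivative}, each multiplication by a monomial, and each
substitution that leaves at least one variable. After a substitution we use the
parameters for the new number of variables. The initial call has $k=n$ and
$\cL=\{F\}$, with the representation $(c_1,\dots,c_s)$.

\begin{algorithm}[ht]
\caption{\textsc{AllZero}}\label{alg:few}
\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{Gates $T_1,\dots,T_s$ in $k\ge1$ variables, and a list $\cL$ of
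polynomials of degree at most $D$, given by reduced representations.}
\Output{\textsc{true} if all polynomials in $\cL$ are zero, and \textsc{false}
otherwise.}
\BlankLine
Set $b=b_k$ and $k'=\lceil k/2\rceil-1$.\;
\For{$G\in\cL$ and $I\subseteq[k]$ with $|I|=\lceil k/2\rceil$}{
  Compute representations of $\x^\gamma\partial^\beta G$ for all
  $\gamma\in[0,b)^k$ and $\beta\in[0,b)^I$.\;
  Find a non-trivial linear dependence $(\lambda_{\beta\gamma})$ among these
  representations, and set
  $L_{G,I}=\sum_{\beta,\gamma}\lambda_{\beta\gamma}\,\x^\gamma\partial^\beta$.
  \label{line:dep}\;
}
Find $\va\in\F^k$ at which all $Q_{jq}$ and the leading coefficients of all
$L_{G,I}$ are non-zero.\label{line:point}\;
\For{$J\subseteq[k]$ with $|J|=k-k'$}{
  Let $\cL_J$ be the list of all $(\partial^\beta G)|_{\x_J=\va_J}$, for
  $G\in\cL$ and $\beta\in[0,b)^J$.\;
  \eIf{$k'=0$}{
    Evaluate the constants in $\cL_J$. If one is non-zero, \Return
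    \textsc{false}.\label{line:eval}\;
  }{
    Let $\cL'_J$ be a maximal sublist of $\cL_J$ with linearly independent
    representations.\label{line:prune}\;
    Call \textsc{AllZero} on $\cL'_J$ and the restricted gates. If it answers
    \textsc{false}, \Return \textsc{false}.\;
  }
}
\Return \textsc{true}.\;
\end{algorithm}

\subsection{Proof of correctness of Algorithm~\ref{alg:few}}

We first check that every step can be carried out.

\begin{lemma}\label{lem:invariant}
In every call with $k$ variables, all representations over these $k$ variables
have degree at most $\Lambda_k$, and $|\cL|\le K^8$. The dependence in
Line~\ref{line:dep} and the point in Line~\ref{line:point} exist.
\end{lemma}

\begin{proof}
Let $k_0=n,k_1,\dots$ be the numbers of variables at successive depths of the
recursion, and put $\sigma_u=k_0+\dots+k_{u-1}$. Since $k_{u+1}<k_u/2$, we have
$\sigma_u\le2n$.

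We claim that the input at depth $u$ has representations of degree at most
$\delta\sigma_ub_{k_u}$. At depth $0$ their degree is $0$. Assume the claim at
depth $u$, and write $k=k_u$, $b=b_k$. Applying $\partial^\beta$ adds at most
$\delta kb$ to the degree, and multiplying by $\x^\gamma$ adds at most $kb$.
Rewriting and substitution add nothing. So all degrees in this call are at most
$2\delta\sigma_{u+1}b\le\Lambda_k$. The representations in $\cL_J$ involve no
multiplication by $\x^\gamma$, so they have degree at most $\delta\sigma_{u+1}b$.
If $k'\ge1$, this is at most $\delta\sigma_{u+1}b_{k'}\le\Lambda_{k'}$. This
proves the claim, and shows that Lemma~\ref{lem:rewrite} applies wherever it is
used.

The list passed to a recursive call has linearly independent reduced
representations, so it has at most $K^8$ members by Lemma~\ref{lem:count}.

Line~\ref{line:dep} considers $b^{k+\lceil k/2\rceil}\ge b^{3k/2}$
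representations. By Lemma~\ref{lem:count} they are linearly dependent.

In Line~\ref{line:point} there are at most $2^kK^8+sr\le2K^9$ polynomials, all
non-zero and of individual degree at most $\max(b,\delta)\le K^5$. Since
$2K^{14}<K^{15}$, Lemma~\ref{lem:point} finds $\va$. As $Q_{jq}(\va)\ne0$, no
$Q_{jq}$ becomes zero under $\x_J=\va_J$, so the substituted tuples are
representations of the restricted polynomials.
\end{proof}

\begin{lemma}[Correctness]\label{lem:correct}
Algorithm~\ref{alg:few} returns \textsc{true} if and only if every polynomial in
$\cL$ is zero.
\end{lemma}

\begin{proof}
We use induction on $k$. The members of $\cL_J$ are restrictions of derivatives
of members of $\cL$, so they are polynomials of degree at most $D$. When
$k'\ge1$, each of them is a linear combination of members of $\cL'_J$. So the
algorithm returns \textsc{true} exactly when all members of all the lists
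$\cL_J$ are zero. This certainly happens if all members of $\cL$ are zero.

Suppose now that $G\in\cL$ is non-zero, and let $\alpha$ be its trailing exponent
at $\va$. Let $I\subseteq[k]$ have size $\lceil k/2\rceil$. The operator
$L_{G,I}$ annihilates $G$, its leading exponent $\beta^*$ lies in $[0,b)^I$, and
its leading coefficient is non-zero at $\va$. Lemma~\ref{lem:trailing} gives an
$i$ with $\alpha_i<\beta_i^*$. This forces $i\in I$ and $\alpha_i<b$.

Since this holds for every $I$, at most $k'=\lceil k/2\rceil-1$ coordinates of
$\alpha$ are $b$ or more. Hence there is a set $J$ of size $k-k'$ with
$\alpha_i<b$ for all $i\in J$. Let $\beta\in[0,b)^J$ agree with $\alpha$ on $J$,
and let $g\ne0$ be the coefficient of $\x^\alpha$ in $G(\va+\x)$. Expand
$(\partial^\beta G)|_{\x_J=\va_J}$ around the remaining coordinates of $\va$. Its
Taylor coefficient of index $\alpha-\beta$ is $g\cdot\prod_{i\in J}\alpha_i!$,
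which is non-zero because $\alpha_i\le D$. So $\cL_J$ has a non-zero member.
\end{proof}

\subsection{Running time analysis}

\begin{lemma}[Running time]\label{lem:time}
On an $n$-variate $(s,r,\delta)$-circuit, Algorithm~\ref{alg:few} uses
$K^{O(1)}\log(D+2)$ field operations.
\end{lemma}

\begin{proof}
A call with $k$ variables makes at most $2^k$ recursive calls. So there are at
most $2^{\sigma_u}\le4^n$ calls at depth $u$, and at most $n4^n\le K$ calls in
total.

By \eqref{eq:b} and Lemma~\ref{lem:invariant}, one call computes $K^{O(1)}$
representations. Each needs at most $kb_k\le K^6$ applications of
\eqref{eq:derivative}, followed by one multiplication or substitution. A reduced
representation has at most $K^8$ terms, and each $Q_{jq}$ has at most
$(\delta+1)^k\le K$ terms. So each of these operations produces $K^{O(1)}$
monomials, and Lemma~\ref{lem:rewrite} reduces them with $K^{O(1)}$ field
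operations.

Lines~\ref{line:dep} and~\ref{line:prune} are Gaussian elimination on matrices
of size $K^{O(1)}$. Line~\ref{line:point} costs $K^{O(1)}$ by
Lemma~\ref{lem:point}. Line~\ref{line:eval} also needs the values $T_j(\va)$,
which repeated squaring computes from the $Q_{jq}(\va)$ in $O(sr\log(D+2))$
operations.
\end{proof}

The bookkeeping on exponent vectors obeys the same bound.

\subsection{Proofs of the structural lemmas}\label{sec:structural}

Write $\kappa=\kappa_k$, $b=b_k$ and $\Lambda=\Lambda_k$. For all $k\ge1$ we have
$5k/4<\kappa+1\le2k$.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
To specify a reduced monomial of degree at most $\Lambda$, choose the positions
of the exponents that are at least $h$, then the other exponents, and then these
at most $\kappa$ large exponents. So there are at most
$(2h)^{n+r}\binom{\Lambda+\kappa}{\kappa}$ such monomials. We have
$\kappa\le2n$, hence $\Lambda+\kappa\le6\delta nb$, and
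\[
  \binom{\Lambda+\kappa}{\kappa}\le\frac{n^\kappa}{\kappa!}\,(6\delta b)^\kappa
  \le\mathrm{e}^{n}\,(6\delta)^{2n}\,b^{5k/4}.
\]
Since $2\mathrm{e}h(6\delta)^2\le(6\delta)^7$, the space of $s$-tuples of
combinations of these monomials has dimension at most $K\,b^{5k/4}$. By
\eqref{eq:b}, $K<b^{k/4}$ and $b^{3k/2}\le K^8$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rewrite}]
We drop the index $j$. Call $R$ a \emph{reduction} of $w$ if it has the
properties in the statement.

\emph{Step 1: a relation for every set of $\kappa+1$ variables.}
Let $Z$ be a set of $\kappa+1$ of the variables $\x,\y$. Consider the
$h^{\kappa+1}$ monomials in $Z$ with all exponents less than $h$. Apply $\ev$ to
each and multiply by $\prod_{y_q\in Z}Q_q^{h-1}$. The results are polynomials in
$\x$ of degree at most $\delta(h-1)(\kappa+1)\le2\delta(h-1)k$. They lie in a
space of dimension at most
\[
  \binom{2\delta hk}{k}\le(2\mathrm{e}\delta h)^k<(6\delta h)^k=h^{5k/4}
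  <h^{\kappa+1}.
\]
So there is a non-zero polynomial $R_Z$ in the variables $Z$, of individual
degree less than $h$, with $\ev(R_Z)=0$. It is found by solving a linear system
of size at most $h^{2k}\le K^2$. There are at most $2^{k+r}\le K$ sets $Z$.

\emph{Step 2: one rewriting step.}
If $w$ is not reduced, choose a set $Z$ of $\kappa+1$ variables whose exponents
in $w$ are at least $h$. The leading monomial $w_Z$ of $R_Z$ divides $w$. The
identity $\ev((w/w_Z)R_Z)=0$ expresses $\ev(w)$ as a linear combination of the
images of at most $K^2$ monomials, all $\prec w$.

\emph{Step 3: a table of reductions.}
Repeating Step 2 could visit too many monomials, so we tabulate. Let $B$ be the
set of monomials $zu$ of degree at most $\Lambda$, where $z$ is a variable and
$u$ is reduced. By the count above, $|B|\le K^{O(1)}$. We will store a reduction
$\red(w')$ for each $w'\in B$.

Suppose $w=z_1\cdots z_d$ is a product of $d\le\Lambda$ variables, and that the
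entries for all $w'\in B$ with $w'\preceq w$ are known. Put $R_0=1$. Obtain $R_i$
from $R_{i-1}$ by replacing each monomial $u$ with $\red(z_iu)$. By induction,
$R_i$ is a reduction of $z_1\cdots z_i$. Indeed, each such $u$ is reduced and
$z_iu\preceq z_1\cdots z_i\preceq w$, so the entry $\red(z_iu)$ is available, and
its monomials are $\preceq z_1\cdots z_i$. Hence $R_d$ is a reduction of $w$. As
$\Lambda\le K^6$, computing it takes $K^{O(1)}$ operations.

Now fill the table in increasing order. If $w'\in B$ is reduced, put
$\red(w')=w'$. Otherwise apply Step 2 to $w'$, and reduce each resulting
monomial as in the previous paragraph. These monomials are $\prec w'$, so only
earlier entries are used. Once the table is complete, the previous paragraph
reduces any monomial of degree at most $\Lambda$.
\end{proof}

\section{Testing circuits with many variables}\label{sec:many}

\subsection{Reducing the number of variables}

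For $S\subseteq[n]$, let $F_S$ be obtained from $F$ by setting the variables
outside $S$ to zero.

\begin{lemma}\label{lem:reduce}
Let $F$ be an $n$-variate $(s,r,\delta)$-circuit over $\F$ of local rank at most
$\rho$, where $\rho\ge1$. Put $m=4\rho+2\lceil\log s\rceil$. One can compute a
family $\mathcal S$ of fewer than $2^m$ subsets of $[n]$, each of size at most
$m$, such that $F=0$ if and only if $F_S=0$ for all $S\in\mathcal S$. The number
of field operations is polynomial in $2^m$, $n$ and the size of the circuit.
\end{lemma}

\begin{proof}
For each $j$, compute a $\rho\times n$ matrix $A_j$ with kernel $N_j$. Define
\[
  \varphi:\F[\xi_1,\dots,\xi_n]\to\F[\eta_1,\dots,\eta_\rho]^s,\qquad
  \varphi(P)=\big(P(A_j^{\mathsf T}\eta)\big)_{j\in[s]} .
\]
Its kernel is an ideal. If $P(A_j^{\mathsf T}\eta)=0$, then $P$ lies in the ideal
generated by the forms $\sum_iv_i\xi_i$ with $\vv\in N_j$. The corresponding
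operators $\sum_iv_i\partial_i$ annihilate $T_j$. Hence $P(\partial)F=0$ for all
$P\in\ker\varphi$.

Call a monomial \emph{standard} if it is not the leading monomial of an element
of $\ker\varphi$. Divisors of standard monomials are standard, and the images of
the standard monomials are linearly independent. So the number of standard
monomials of degree at most $m$ is at most
\begin{equation}\label{eq:standard}
  s\binom{m+\rho}{\rho}\le s\,4^\rho\,(4/3)^m<2^m .
\end{equation}
The first inequality holds because $\binom{m+\rho}{\rho}(1/4)^\rho(3/4)^m\le1$.
The second holds because
$(3/2)^m=(9/4)^{2\rho+\lceil\log s\rceil}>4^\rho s$.

Let $\mathcal S$ be the family of supports of these monomials. Suppose $F\ne0$,
and let $\alpha$ be its trailing exponent at $\mathbf 0$. By
Lemma~\ref{lem:trailing}, $\xi^\alpha$ is standard. Its support $S$ has fewer
than $m$ elements, since otherwise $\xi^\alpha$ would have $2^m$ divisors of
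degree at most $m$, contradicting \eqref{eq:standard}. Thus
$\prod_{i\in S}\xi_i$ is standard of degree less than $m$, and $S\in\mathcal S$.
The monomial $\x^\alpha$ survives in $F_S$, so $F_S\ne0$. The converse is clear.

It remains to list the standard monomials. A monomial is standard exactly when
its image is outside the span of the images of all smaller monomials. By
induction, this is the span of the images of the smaller standard monomials.
Every standard monomial of degree $d+1$ is a variable times a standard monomial
of degree $d$. So we start from $1$, and in each degree up to $m$ we examine
these at most $n2^m$ candidates in increasing order. Each candidate needs one
rank computation in a space of dimension less than $2^m$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:depth4}}

We first count field operations. For part (a) of Theorem~\ref{thm:depth4}, run
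Algorithm~\ref{alg:few} with $K=s(6\delta)^{7(n+r)}$. For part (b), apply
Lemma~\ref{lem:reduce} and run Algorithm~\ref{alg:few} on each $F_S$, evaluating
$F_\emptyset$ directly. In this case the parameter of every run is at most
$K=s(6\delta)^{7(m+r)}=(2\delta)^{O(r+\rho+\log s)}$. By
Lemmas~\ref{lem:correct} and~\ref{lem:time}, both tests are correct and use
$\poly(K,t,D)$ field operations.

To bound the bit complexity, first clear the denominators of each $Q_{jq}$,
adjusting $c_j$ accordingly. Then multiply $F$ by a common denominator of the
$c_j$. All constants are now integers of bit length $\poly(t,D)$. Every
coefficient of $F$ has absolute value at most
\[
  \sum_j|c_j|\prod_q\|Q_{jq}\|_1^{e_{jq}}<2^H
\]
for a computable $H=\poly(t,D)$, where $\|\cdot\|_1$ is the sum of the absolute
values of the coefficients.

Take the first $H$ primes greater than $\max(D,K^{15})$. They are at most
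$\poly(K,t,D)$ and can be found by trial division. Their product is at least
$2^H$, so $F=0$ if and only if $F$ vanishes modulo each of them. Reduction
modulo $p$ does not increase the local rank, because the codimension of $N_j$ is
the rank of an integer matrix. So we may run the test over each $\F_p$, where a
field operation costs $\poly(\log p)$ bit operations. This proves
Theorem~\ref{thm:depth4}.

Theorem~\ref{thm:main} follows from part (b) with $\delta=1$ and $\rho=r$, since
$2^{O(\log s)}\le\poly(t)$.\qed

\subsection{Proof of Theorem~\ref{thm:binary}}

Assume that all $c_j$ are non-zero. Let $\ell_1,\dots,\ell_N$ be the distinct
forms in the circuit, so $N\le sr$. Write $T_j=\prod_{i=1}^N\ell_i^{E_{ji}}$,
where for each $j$ at most $r$ of the $E_{ji}$ are non-zero. Define a graph on
$[s]$ by joining $j$ and $j'$ when $|E_{ji}-E_{j'i}|\le s^2N$ for all $i$. We
claim that $F=0$ if and only if $\sum_{j\in C}c_jT_j=0$ for every connected
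component $C$.

One direction is clear. For the other, suppose $F=0$, and partition $[s]$ into
minimal non-empty sets $U$ with $\sum_{j\in U}c_jT_j=0$. Restrict to a generic
line. On it the $\ell_i$ become polynomials of degree one with distinct roots,
because they are non-constant and pairwise non-proportional. Also, every non-zero
subsum stays non-zero. Fix $U$, put $\mu_i=\min_{j\in U}E_{ji}$, and divide the
terms in $U$ by $\prod_i\ell_i^{\mu_i}$. The quotients have no root common to all
of them. Theorem~\ref{thm:abc} gives $E_{ji}-\mu_i\le s^2N$ for all $j\in U$ and
all $i$. So $U$ is a clique. Every component is therefore a union of such sets
$U$, which proves the claim.

Within a component, the exponents of each $\ell_i$ differ by at most $s^3N$.
Divide the terms of the component by their greatest common divisor. Each gate
still has at most $r$ distinct factors, and now has degree at most
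$rs^3N\le r^2s^4$. Apply Theorem~\ref{thm:main} to each component.\qed

\section{Open problems}\label{sec:open}

\begin{itemize}
\item Is there an explicit hitting set of size $2^{O(r)}\poly(n,s,D)$ for
\eqref{eq:diag}? Algorithm~\ref{alg:few} uses the circuit both to choose $\va$
and to shorten its lists.
\item Can the bound on the local rank be removed from
Theorem~\ref{thm:depth4}(b)? It is used only in Lemma~\ref{lem:reduce}. Removing
it would give a polynomial time test for sums of powers of constant degree
polynomials.
\item Does Theorem~\ref{thm:main} extend to gates with an additional arbitrary
monomial, as in \cite{SSS13}? This would allow testing whether a sparse
polynomial vanishes on an affine subspace of logarithmic codimension.
\item What happens in characteristic at most $D$? There the factorials in
Lemmas~\ref{lem:trailing} and~\ref{lem:correct} may vanish.
\end{itemize}

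\appendix

\section{Deferred proofs}\label{sec:appendix}

\subsubsection*{Annihilators and trailing exponents}

\begin{proof}[Proof of Lemma~\ref{lem:trailing}]
Translate so that $\va=\mathbf 0$. Write $G=\sum_\mu g_\mu\x^\mu$ and
$A_\beta=\sum_\gamma a_{\beta\gamma}\x^\gamma$. Suppose that
$\alpha_i\ge\beta_i^*$ for all $i$. A non-zero term
$a_{\beta\gamma}g_\mu\,\x^\gamma\partial^\beta\x^\mu$ of $LG$ contributes to the
monomial $\x^{\alpha-\beta^*}$ only if $\mu+\gamma+\beta^*=\alpha+\beta$. Here
$\mu\succeq\alpha$, $\gamma\succeq\mathbf 0$ and $\beta^*\succeq\beta$. The order
is compatible with addition, so all three must be equalities. The coefficient of
$\x^{\alpha-\beta^*}$ in $LG$ is therefore
\[
  A_{\beta^*}(\mathbf 0)\;g_\alpha\prod_i\frac{\alpha_i!}{(\alpha_i-\beta^*_i)!}.
\]
It is non-zero since $\alpha_i\le D$, which contradicts $LG=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:point}]
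Fix the variables one at a time, keeping all the polynomials non-zero. A non-zero
polynomial vanishes identically under $x_i=c$ only if $x_i-c$ divides it. This
happens for at most $d$ values of $c$. So at each step one of the $Md+1$ given
values works for all the polynomials, and we find it by trying each.
\end{proof}

\subsubsection*{Linear factors}

\begin{proof}[Proof of Corollary~\ref{cor:factors}]
Affine substitutions preserve the form \eqref{eq:diag}. Moreover, if $\Phi$ and
$\Psi$ are affine maps, then by interpolation each coefficient of
$F(\Phi(\x)+\tau\Psi(\x))$, as a polynomial in $\tau$, has a circuit
\eqref{eq:diag} with $(D+1)s$ gates and the same $r$. So Theorem~\ref{thm:main}
covers all the identity tests below.

Test the homogeneous components of $F$ to find its degree $d$ and its top
component $F_d$. We may assume $d\ge1$. Fixing one variable at a time, find
$\vv\in\{0,\dots,D\}^n$ with $F_d(\vv)\ne0$. Put $G(\x,y)=F(\x+y\vv)$. It has
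degree $d$ in $y$, with the constant $F_d(\vv)$ as its coefficient of $y^d$. The
factors of $G$ are the polynomials $g(\x+y\vv)$ with $g\mid F$. Hence, up to
scaling, the linear factors of $F$ are the affine forms $\ell$ for which
$y+\ell(\x)$ divides $G$.

For $0\le i\le n$, let $R_i$ be the set of $(a_0,\dots,a_i)\in\Q^{i+1}$ such that
$y+a_0+a_1x_1+\dots+a_ix_i$ divides $G(x_1,\dots,x_i,0,\dots,0,y)$. Then
$|R_i|\le d$. Rational roots of univariate polynomials can be found in
deterministic polynomial time \cite{LLL82}, so we can compute $R_0$. If $i\ge1$
and $(a_0,\dots,a_i)\in R_i$, then $(a_0,\dots,a_{i-1})\in R_{i-1}$. Comparing
top homogeneous components shows that $-a_i$ is a root of
$F_d(\mathbf u_i+y\vv)$, where $\mathbf u_i$ is the $i$-th unit vector. This
leaves at most $d^2$ candidates, all of polynomial bit length. We check each by
substituting $y=-(a_0+a_1x_1+\dots+a_ix_i)$ and testing for zero. The set $R_n$
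gives the linear factors.

Finally, the multiplicity of such a factor $\ell$ is the least $\mu$ for which
the coefficient of $\tau^\mu$ in $F(\x+(\tau-\ell(\x))\vv)$ is non-zero. In total
we make $\poly(n,D)$ identity tests, each on an input of length $\poly(t,D)$.
\end{proof}

\end{document}
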